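\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\E}{E}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\signs}{\{+1,-1\}}

\begin{document}

\title{Distilling PR Boxes from Every Nonlocal Extremal Box\\ with Shared Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a method for distilling nonlocality from boxes that have perfect
correlations. It connects the correlations of such a box to a bias
amplifier that acts on three pairs of bits and uses one EPR pair.

We first apply the method to Bell inequalities. In any theory that
includes entanglement, nontrivial communication complexity implies the
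exact quantum constraints on Bell's three-setting experiment with
perfect correlations. It also implies the quantum bound on the losing
probability in every chained Bell game, up to a constant factor.

We then show that every nonlocal vertex of every bipartite no-signalling
polytope, together with shared entanglement, simulates the
Popescu--Rohrlich (PR) box with arbitrarily small error. Hence, given
entanglement, all such vertices simulate one another, and each of them
lets two parties compute every Boolean function with one bit of
communication. Such equivalences were known for boxes with two inputs
(Barrett et al., 2005) and with two outputs (Jones and Masanes, 2005;
Barrett and Pironio, 2005). Those results need no entanglement, but they
rest on explicit lists of vertices, which are not available in general.
We show instead that extremality forces an asymmetry between two
perfectly correlated events, and that any such asymmetry, however small,
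can be distilled.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We develop a method for converting no-signalling boxes into PR boxes. It
uses very little of the structure of the box, so it applies with any
number of inputs and outputs.

The method is easiest to see for boxes with two outputs. There it gives
two new amplifiers of the kind used by Brassard et al.~\cite{BBLMTU},
and these lead to bounds on Bell violations in theories with nontrivial
communication complexity. Our main application is to extremal boxes.

The no-signalling boxes with given input and output sets form a
polytope, whose vertices play the role of pure states. The best known
nonlocal vertex is the PR box~\cite{PR}. Van Dam~\cite{vD} showed that
two parties with a supply of PR boxes can compute every Boolean function
of their inputs with one bit of communication. Entanglement alone does
not allow this~\cite{CDNT}, so his theorem offers a reason why the PR box
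does not occur in nature.

Does this reason apply to every nonlocal vertex, and are all nonlocal
vertices equivalent as resources? The study of conversions between
vertices was begun by Barrett, Linden, Massar, Pironio, Popescu and
Roberts~\cite{BLMPPR}. Both questions have positive answers when each
party has two inputs~\cite{BLMPPR}, and when each party has two
outputs~\cite{JM,BP}. To our knowledge they have remained open for
general boxes, with or without entanglement. We answer both when
entanglement is free. The precise model is as follows.

\begin{definition}[Box]
A box $P$ takes an input $x$ from Alice and an input $y$ from Bob, and
returns $a$ to Alice and $b$ to Bob with probability $P(a,b\mid x,y)$.
All input and output sets are finite.
\begin{description}
\item[No-signalling:] We always require that the distribution
$P(a\mid x)$ of $a$ not depend on $y$, and that the distribution
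$P(b\mid y)$ of $b$ not depend on $x$.
\item[Locality:] $P$ is deterministic if $a$ is a function of $x$ and
$b$ is a function of $y$. It is local if it is a mixture of
deterministic boxes, and nonlocal otherwise.
\item[Extremality:] $P$ is extremal if it is not the average of two
distinct boxes.
\end{description}
The PR box has inputs in $\{0,1\}$, and its outputs are uniform in
$\signs$ subject to $ab=(-1)^{xy}$.
\end{definition}

\begin{definition}[Protocol]
In a protocol over $P$, Alice and Bob each receive an input and produce
an output, without communicating.
\begin{description}
\item[Resources:] They may use private and shared randomness, finitely
many EPR pairs, and finitely many independent copies of $P$. What a
party feeds to a resource may depend on everything that party has seen
so far.
\item[Simulation:] $P$ simulates a box $Q$ if for every $\epsilon>0$
some protocol over $P$ has, on every pair of inputs, an output
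distribution within total variation distance $\epsilon$ of that of $Q$.
\item[Triviality:] $P$ trivializes communication complexity if there is
an $\eta>0$ with the following property. For all finite sets $\cU,\cV$
and every $f:\cU\times\cV\to\signs$, some protocol over $P$ has outputs
$a,b$ with $f(u,v)\E[ab]\geq\eta$ on every input $(u,v)$. Alice can then
send the single bit $a$, and Bob learns $f(u,v)$ with probability at
least $(1+\eta)/2$.
\end{description}
\end{definition}

We can now state the main theorem.

\begin{theorem}[Extremal boxes]
\label{thm:main}
Let $P$ be a nonlocal extremal box, with any numbers of inputs and
outputs.
\begin{enumerate}
\item[(a)] $P$ simulates the PR box.
\item[(b)] For every $\epsilon>0$, every Boolean function of the
parties' inputs can be computed with error at most $\epsilon$ by a
protocol over $P$ followed by one bit of communication.
\item[(c)] $P$ simulates every box. In particular, any two nonlocal
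extremal boxes simulate each other.
\end{enumerate}
\end{theorem}

\paragraph{Remarks:}
\begin{itemize}
\item Free entanglement is the appropriate convention when one asks
which boxes could be added to quantum theory; compare~\cite{SWH}. Our
proof does use the EPR pairs, and we do not know whether shared
randomness alone suffices.
\item Part (c) follows from part (a) and a theorem of Forster and
Wolf~\cite{FW}: every bipartite no-signalling box can be approximated
arbitrarily well using finitely many PR boxes and shared randomness.
\item Ramanathan et al.~\cite{RTHH} proved that no nonlocal extremal box
is quantum. For two parties, Theorem~\ref{thm:main} strengthens this. No
such box occurs in any extension of quantum theory in which
communication complexity is nontrivial.
\end{itemize}

The same amplifiers constrain boxes that are far from extremal. These
results concern boxes with two outputs.

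\begin{definition}[Sign box]
A sign box is a box with outputs in $\signs$. Its correlator is
$K(x,y)=\E[ab\mid x,y]$, where the first argument is always Alice's
input. It is synchronous if the two parties have the same input set and
$K(x,x)=1$ for every $x$.
\end{definition}

In the chained Bell game~\cite{BC} with $n\geq2$ settings, the inputs
are chosen uniformly from $2n$ pairs. The outputs must agree on the
pairs $(j,j)$ for $1\le j\leq n$ and $(j+1,j)$ for $1\le j<n$, and must
disagree on $(1,n)$. The least losing probability is $1/(2n)$ for local
boxes and $0$ for general boxes. For quantum boxes it is
$\sin^2(\pi/4n)<\pi^2/(16n^2)$~\cite{Weh}.

\begin{theorem}[Bell inequalities]
\label{thm:bell}
Let $P$ be a sign box with correlator $K$ that does not trivialize
communication complexity.
\begin{enumerate}
\item[(a)] If $P$ is synchronous and has three inputs, then the matrix
$K$ is symmetric and positive semidefinite.
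\item[(b)] If each party has two inputs, and $|K(x,y)|=1$ for two of the
four input pairs, then $P$ is local.
\item[(c)] If each party has $n$ inputs, then $P$ loses the chained Bell
game with probability more than $1/(16n^2+5)$.
\end{enumerate}
\end{theorem}

Part (a) is exact, since every symmetric positive semidefinite matrix
with unit diagonal is a quantum correlator~\cite{Tsi}. Part (c) is
optimal up to a factor that tends to $\pi^2$. We prove
Theorem~\ref{thm:bell} in Section~\ref{sec:amplifier}.

\subsection{Related work}

Barrett et al.~\cite{BLMPPR} found all vertices with two inputs per
party, and showed that the nonlocal ones approximate one another. Jones
and Masanes~\cite{JM} and Barrett and Pironio~\cite{BP} found all
vertices with two outputs per party. In that case a single copy of any
nonlocal vertex yields a PR box exactly. Forster and Wolf~\cite{FW}
proved that PR boxes approximate all bipartite boxes;
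Theorem~\ref{thm:main} supplies the opposite direction for vertices.
Recently Zambrini Cruzeiro et al.~\cite{ZGC} examined the vertices of
several larger polytopes. They conjectured that two copies of any
nonlocal vertex violate local orthogonality, a question that our results
do not address. The restriction to two parties matters: Yang et
al.~\cite{YCATS} found a nonlocal tripartite vertex that no bipartite
principle excludes.

A second line of work extends van Dam's theorem to boxes that are not
extremal. Brassard et al.~\cite{BBLMTU} showed that winning the CHSH
game with probability above $(3+\sqrt6)/6$ trivializes communication
complexity, and Botteron, Broadbent and Proulx~\cite{BBP} enlarged this
region. Shutty, Wootters and Hayden~\cite{SWH} showed that triviality is
equivalent to the existence of an amplifier, and constructed a game
whose quantum value is the exact threshold for triviality.

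Nonlocality distillation was introduced by Forster, Winkler and
Wolf~\cite{FWW}, and Brunner and Skrzypczyk~\cite{BS} distilled PR boxes
from boxes arbitrarily close to the local set. Brito et al.~\cite{BMRC}
and Botteron et al.~\cite{BBCNP} treated certain two-dimensional faces
of the CHSH polytope. The former also showed that two-copy wirings do
not suffice for any face of dimension four. The faces in
Theorem~\ref{thm:bell}(b) have dimension four; our protocols for them use
many copies as well as entanglement.

\subsection{Techniques}

Our protocols manipulate pairs of correlated signs.

\begin{definition}[Pair]
A $\rho$-pair consists of two signs $\alpha,\beta\in\signs$, held by
Alice and Bob respectively, such that each is uniform and
$\E[\alpha\beta]=\rho$.
\end{definition}

Entanglement enters only through the following standard construction,
which is the two-dimensional case of Tsirelson's theorem~\cite{Tsi}.

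\begin{proposition}[Rounding]
\label{prop:rounding}
Suppose Alice and Bob hold random unit vectors $U,V\in\mathbb{R}^2$.
With one fresh EPR pair they can produce an $\E\langle U,V\rangle$-pair.
\end{proposition}

To do so, they measure $U_1\sigma_z+U_2\sigma_x$ and
$V_1\sigma_z+V_2\sigma_x$ on $(|00\rangle+|11\rangle)/\sqrt2$. We say
that they \emph{round} their vectors. Rounding lets a party give a small
weight $\kappa$ to a new term while losing only $O(\kappa^2)$ on the old
one. A probabilistic mixture would lose $\kappa$.

Most of the argument concerns synchronous boxes with three inputs.

\begin{definition}[Gap and contrasts]
\label{def:gap}
Let $K$ be the correlator of a synchronous sign box with input set
$\{+,-,*\}$. Its gap $d$ and its contrasts $s,\tilde s$ are
\[
d=1-\frac{K(+,-)+K(-,+)}{2},\qquad
s=\frac{K(+,*)-K(-,*)}{2},\qquad
\tilde s=\frac{K(*,+)-K(*,-)}{2}.
\]
\end{definition}

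The gap measures how often the inputs $+$ and $-$ give different
outputs. The contrasts measure how differently they correlate with the
input $*$. If $K$ is the Gram matrix of three unit vectors, the
Cauchy--Schwarz inequality gives $(s+\tilde s)^2\leq 2d$. We show that
any violation of this inequality yields an amplifier that drives every
positive correlation to $1$.

To obtain a violation from an extremal box, we first extract a
synchronous box with two inputs whose correlator is not symmetric. Such
a box is known not to be quantum~\cite{PSSTW}, but it may be very close
to a local box. For example, its two off-diagonal entries may be $t$ and
$-t$ for a tiny $t$. We use it to process the outputs of a three-input
box. In this example one round halves $d$, multiplies $s^2$ by
$(2+t^2+t^4)/4$, and keeps $\tilde s$ nonnegative. Both $d$ and $s^2$
shrink, but their ratio $s^2/d$ grows geometrically, so the inequality
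fails after $O(1/t^2)$ rounds. Section~\ref{sec:main} gives the details.

\section{The amplifier of Brassard et al.\ revisited}
\label{sec:amplifier}

Brassard et al.~\cite{BBLMTU} start with a pair that is very slightly
correlated with the answer, and improve it by repeatedly taking a
distributed majority of three pairs. We keep their recursion and replace
the majority step.

\begin{definition}[Amplifier]
An amplifier over $P$ with response $\Phi$ is a protocol over $P$ that,
for every $\rho\in[-1,1]$, turns three independent $\rho$-pairs into a
$\Phi(\rho)$-pair. The protocol does not depend on $\rho$, and $\Phi$ is
required to be an odd polynomial.
\end{definition}

\begin{definition}[Complete box]
A box $P$ is complete if for every $f:\cU\times\cV\to\signs$ on finite
sets and every $\epsilon>0$, there are a number $\rho\geq1-\epsilon$ and
a protocol over $P$ that outputs a $\rho f(u,v)$-pair on every input
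$(u,v)$.
\end{definition}

A complete box trivializes communication complexity. Also, if a protocol
over $P$ implements a box $Q$ exactly, then every protocol over $Q$
gives a protocol over $P$. So $P$ inherits either property from $Q$. We
need three facts about amplifiers.

\begin{enumerate}
\item An amplifier can be iterated. The argument is that
of~\cite{BBLMTU}.

\begin{lemma}
\label{lm:iterate}
Suppose there is an amplifier over $P$ with response $\Phi$. If
$\Phi'(0)>1$, then $P$ trivializes communication complexity. If
$\Phi(\rho)>\rho$ for all $\rho\in(0,1)$, then $P$ is complete.
\end{lemma}

\item For synchronous boxes, amplification begins exactly at the quantum
boundary.

\begin{lemma}
\label{lm:synchronous}
A synchronous sign box with input set $\{+,-,*\}$ and
$(s+\tilde s)^2>2d$ is complete.
\end{lemma}

\item A one-sided version tolerates imperfect correlations, at the price
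of a constant factor.

\begin{lemma}
\label{lm:noisy}
Let $P$ be a sign box with inputs in $\{0,1\}$ and correlator $K$. Put
\[
c=\frac{K(0,0)+K(1,0)}{2},\qquad t=\frac{K(0,1)-K(1,1)}{2}.
\]
If $t^2>4(1-c)(3-c)$, then $P$ trivializes communication complexity.
\end{lemma}

For comparison, quantum boxes satisfy $t^2\leq(1-c)(1+c)$~\cite{Uff}, as
do all boxes that obey information causality~\cite{PPKSWZ}.
\end{enumerate}

We derive Theorem~\ref{thm:bell} before proving the lemmas. Parts (a)
and (b) also use Theorem~\ref{thm:asymmetric}, which says that a
synchronous sign box with a nonsymmetric correlator is complete. Its
proof, in Section~\ref{sec:main}, relies only on
Lemma~\ref{lm:synchronous} and rounding.

\begin{proof}[Proof of Theorem~\ref{thm:bell}]
(a) Call the inputs $0,1,2$. By Theorem~\ref{thm:asymmetric}, $K$ is
symmetric. Suppose $\lambda^{T}K\lambda<0$ for some
$\lambda=(\lambda_0,\lambda_1,\lambda_2)\in[-1,1]^3$. Put
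\[
R=\lambda_0^2+\lambda_1^2+2\lambda_0\lambda_1K(0,1),\qquad
L=\lambda_0K(0,2)+\lambda_1K(1,2).
\]
Then $\lambda^TK\lambda=R-L^2+(\lambda_2+L)^2$, so $0\leq R<L^2$. Let
$r_i=\sqrt{1-\lambda_i^2}$, and let $(\mu,\nu)$ be the unit vector in
the direction of $(L,\,r_0-r_1)$.

Define a box on $\{+,-,*\}$ as follows. A party with input $+$, $-$ or
$*$ feeds $0$, $1$ or $2$ respectively to $P$, and receives a sign $h$.
The party then rounds $(\lambda_0h,r_0)$, $(-\lambda_1h,r_1)$ or
$(\mu h,\nu)$ respectively. Equal inputs give equal vectors, so the new
box is synchronous. Its parameters satisfy
\[
2d=2+2\lambda_0\lambda_1K(0,1)-2r_0r_1=R+(r_0-r_1)^2,\qquad
2s=2\tilde s=\mu L+\nu(r_0-r_1).
\]
Hence $(s+\tilde s)^2=L^2+(r_0-r_1)^2>2d$. By
Lemma~\ref{lm:synchronous}, $P$ is complete, which is a contradiction.

(b) We may relabel inputs, negate the output for any input, and exchange
the parties. So we may assume that $K(0,0)=K(1,0)=1$ or that
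$K(0,0)=K(1,1)=1$. In the first case Lemma~\ref{lm:noisy} gives
$K(0,1)=K(1,1)$. In the second case Theorem~\ref{thm:asymmetric} gives
$K(0,1)=K(1,0)$. In both cases the four correlators are $1,1,k,k$ for
some $k\in[-1,1]$. Their sum with any one term negated is $2$ or $2k$.
So all CHSH inequalities hold, and by Fine's theorem~\cite{Fine} this
implies that $P$ is local.

(c) Extend $K$ to all integers in its first argument by
$K(j+n,y)=-K(j,y)$. Alice realizes the new inputs by negating outputs.
For $1\le j\leq n$, define $\epsilon_j\geq0$ by
$(K(j,j)+K(j+1,j))/2=1-2\epsilon_j$. The losing probability $\epsilon$
is the average of the $\epsilon_j$. Apply Lemma~\ref{lm:noisy} to
Alice's inputs $j,j+1$ and Bob's inputs $j,y$, where $y$ is arbitrary.
This gives
\[
\tfrac12\,|K(j,y)-K(j+1,y)|\leq4\sqrt{\epsilon_j(1+\epsilon_j)}.
\]
The left side has period $n$ in $j$. Since
$2K(i,y)=K(i,y)-K(i+n,y)$, telescoping and the Cauchy--Schwarz
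inequality give, for all $i$ and $y$,
\[
|K(i,y)|\leq4\sum_{j=1}^n\sqrt{\epsilon_j(1+\epsilon_j)}
\leq4n\sqrt{\epsilon(1+\epsilon)}.
\]
Some entry of $K$ is at least $1-2\epsilon$, so
$1-2\epsilon\leq4n\sqrt{\epsilon(1+\epsilon)}$. In particular
$\epsilon>0$. If $\epsilon\leq1/(16n^2+5)$, squaring gives
$1\leq(16n^2+4)\epsilon+16n^2\epsilon^2<(16n^2+5)\epsilon\leq1$, which
is a contradiction.
\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:iterate}]
Fix $f$ and an input $(u,v)$. The parties share a uniform $v'\in\cV$ and
a uniform sign $r$. Alice outputs $rf(u,v')$. Bob outputs $r$ if $v'=v$,
and a private uniform sign otherwise. This is a $\rho_0f(u,v)$-pair with
$\rho_0=1/|\cV|$. Place independent copies of it at the leaves of a
ternary tree of depth $k$, and run the amplifier with fresh resources at
each internal node. As $\Phi$ is odd, the root holds a
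$\rho_kf(u,v)$-pair, where $\rho_{k+1}=\Phi(\rho_k)$.

If $\Phi'(0)>1$, there are $\eta>0$ and $\theta>1$, depending only on
$\Phi$, with $\Phi(\rho)\geq\theta\rho$ on $[0,\eta]$. Hence
$\rho_k\geq\eta$ for some $k$. If $\Phi(\rho)>\rho$ on $(0,1)$, then
$\Phi(1)=1$ and the sequence $\rho_k$ is nondecreasing. Its limit is a
fixed point of $\Phi$ in $(0,1]$, so the limit is $1$.
\end{proof}

The next two proofs share some notation. Let $(\alpha_i,\beta_i)$, for
$i=1,2,3$, be independent $\rho$-pairs. We distinguish four cases
according to whether $\alpha_1=\alpha_2$ and whether $\beta_1=\beta_2$.
For example, $(=,\neq)$ is the event that $\alpha_1=\alpha_2$ and
$\beta_1\neq\beta_2$. The signs $\alpha_1\alpha_2$ and $\beta_1\beta_2$
form a $\rho^2$-pair, so
\begin{equation}
\label{eq:cases}
\Pr(=,=)=\Pr(\neq,\neq)=\frac{1+\rho^2}{4},\qquad
\Pr(=,\neq)=\Pr(\neq,=)=\frac{1-\rho^2}{4}.
\end{equation}
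Expanding $(\alpha_1+\alpha_2)(\beta_1+\beta_2)/4$ and
$(\alpha_1-\alpha_2)(\beta_1-\beta_2)/4$ gives
\begin{equation}
\label{eq:first}
\E\bigl[\alpha_1\beta_1\mathbf{1}_{(=,=)}\bigr]
=\E\bigl[\alpha_1\beta_1\mathbf{1}_{(\neq,\neq)}\bigr]=\frac{\rho}{2}.
\end{equation}
The third pair is independent of the first two. So within each case
$\alpha_3\beta_3$ has mean $\rho$, while $\alpha_1\beta_3$ and
$\alpha_3\beta_1$ have mean $0$.

In both amplifiers a party feeds the product of two data bits to the box
and multiplies the output by one of them. This device is familiar from
random access codes built from boxes~\cite{PPKSWZ}.

\begin{proof}[Proof of Lemma~\ref{lm:synchronous}]
Identify the inputs $+,-$ with the signs $+1,-1$, and let
$\kappa=(s+\tilde s)/2\in[-1,1]$. The amplifier uses one copy of the
box. Alice acts as follows, where $a$ denotes her output from the box.
\begin{itemize}
\item If $\alpha_1=\alpha_2$, she feeds $\alpha_1\alpha_3$ and rounds
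$U=(\alpha_1a,\,0)$.
\item If $\alpha_1\neq\alpha_2$, she feeds $*$ and rounds
$U=(\kappa\alpha_3a,\,\sqrt{1-\kappa^2}\,\alpha_1)$.
\end{itemize}
Bob obtains his vector $V$ by the same rule, using
$\beta_1,\beta_2,\beta_3$ and his output $b$.

By Definition~\ref{def:gap} and synchronicity, there are constants
$e,m,\tilde m$ such that for all $i,j\in\signs$,
\[
K(i,j)=1-\frac d2+\frac d2\,ij+e(i-j),\qquad
K(i,*)=m+si,\qquad K(*,j)=\tilde m+\tilde sj.
\]
Also $K(*,*)=1$. So the mean of $\langle U,V\rangle$, given the six
signs, is
\[
\begin{array}{ll}
(1-\frac d2)\alpha_1\beta_1+\frac d2\alpha_3\beta_3
   +e(\alpha_3\beta_1-\alpha_1\beta_3) & \text{in case }(=,=),\\[3pt]
\kappa(m\alpha_1\beta_3+s\alpha_3\beta_3) & \text{in case }(=,\neq),\\[3pt]
\kappa(\tilde m\alpha_3\beta_1+\tilde s\alpha_3\beta_3)
   & \text{in case }(\neq,=),\\[3pt]
(1-\kappa^2)\alpha_1\beta_1+\kappa^2\alpha_3\beta_3
   & \text{in case }(\neq,\neq).
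\end{array}
\]
By (\ref{eq:cases}), (\ref{eq:first}) and
Proposition~\ref{prop:rounding}, the response is
\begin{align*}
\Phi(\rho)
&=\Bigl(2-\frac d2-\kappa^2\Bigr)\frac\rho2
 +\Bigl(\frac d2+\kappa^2\Bigr)\frac{\rho(1+\rho^2)}{4}
 +\kappa(s+\tilde s)\frac{\rho(1-\rho^2)}{4}\\
&=\rho+\Bigl(\kappa(s+\tilde s)-\kappa^2-\frac d2\Bigr)
   \frac{\rho(1-\rho^2)}{4}\\
&=\rho+\frac{(s+\tilde s)^2-2d}{16}\,\rho(1-\rho^2).
\end{align*}
This odd polynomial exceeds $\rho$ on $(0,1)$, so
Lemma~\ref{lm:iterate} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:noisy}]
Let $\kappa=t/\sqrt{4+t^2}$. The parties use one copy of $P$, with
outputs $a$ and $b$.
\begin{itemize}
\item If $\alpha_1=\alpha_2$, Alice feeds the $x$ with
$(-1)^x=\alpha_1\alpha_3$ and rounds $(\alpha_1a,0)$. Otherwise she
feeds $0$ and rounds $(0,\alpha_1)$.
\item If $\beta_1=\beta_2$, Bob feeds $0$ and rounds $(\beta_1b,0)$.
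Otherwise he feeds $1$ and rounds
$(\kappa\beta_3b,\sqrt{1-\kappa^2}\,\beta_1)$.
\end{itemize}
Write $K(x,0)=c+(-1)^xc'$ and $K(x,1)=t'+(-1)^xt$. In the cases $(=,=)$,
$(=,\neq)$, $(\neq,=)$ and $(\neq,\neq)$, the mean inner product given
the six signs is respectively
\[
c\alpha_1\beta_1+c'\alpha_3\beta_1,\qquad
\kappa(t'\alpha_1\beta_3+t\alpha_3\beta_3),\qquad 0,\qquad
\sqrt{1-\kappa^2}\,\alpha_1\beta_1.
\]
Therefore
\[
\Phi(\rho)=\bigl(c+\sqrt{1-\kappa^2}\bigr)\frac\rho2
+\kappa t\,\frac{\rho(1-\rho^2)}{4},
\qquad
\Phi'(0)=\frac{c+\sqrt{1+t^2/4}}{2}.
\]
The hypothesis says that $1+t^2/4>(2-c)^2$. So $\Phi'(0)>1$, and
Lemma~\ref{lm:iterate} applies.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

By Lemma~\ref{lm:synchronous}, our task is to build, from a nonlocal
extremal box, a synchronous box with $(s+\tilde s)^2>2d$. We first build
one from any synchronous box whose correlator is not symmetric. We then
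find a box of the latter kind inside every nonlocal extremal box.

\begin{theorem}
\label{thm:asymmetric}
A synchronous sign box whose correlator is not symmetric is complete.
\end{theorem}

\begin{proof}
We use the same letter for a sign box and its correlator. After
restricting the inputs, we have a synchronous box $H$ on $\{0,1\}$ such
that $p=H(1,0)$ differs from $q=H(0,1)$. Put
\[
\delta=\frac{p-q}{2},\qquad r=\sqrt{1-\delta^2},\qquad
D=\frac{2+\delta(p+q)}{4},\qquad
A=\frac12\sqrt{(1+\delta p)^2+r^2}.
\]
Since $\delta(p+q)=(p^2-q^2)/2\geq-1/2$, we have $D>0$. Moreover,
\begin{equation}
\label{eq:growth}
4(A^2-D)=\delta(p-q)-\delta^2+\delta^2p^2=\delta^2(1+p^2)>0.
\end{equation}
In particular $A>0$. Let $(\mu,\nu)=(1+\delta p,\,r)/(2A)$, which is a
unit vector with nonnegative entries. The argument has two steps.
\begin{description}
\item[Step 1:] Use one copy of $H$ to transform a synchronous box on
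$\{+,-,*\}$, and compute the effect on its gap and contrasts.
\item[Step 2:] Repeat the transformation, starting from a local box.
\end{description}

For Step 1, let $K$ be a synchronous sign box on $\{+,-,*\}$ in which
each party's output is uniform. We define a box $K'$, with the same rule
for both parties. A party with input $z$ feeds $z$ to $K$ and receives a
sign $g$. The party then feeds an input to $H$, receives a sign $h$, and
rounds a vector, according to this table.
\[
\begin{array}{l|c|c}
 & \text{input to }H & \text{vector}\\ \hline
z\in\{+,-\},\ g=+1 & 0 & (h,\ 0)\\
z\in\{+,-\},\ g=-1 & 1 & (-\delta h,\ r)\\
z=* & 0 & (\mu gh,\ -\nu g)
\end{array}
\]
If the parties have the same input, they get the same $g$, then the same
$h$, and so the same vector. Thus $K'$ is synchronous. Its outputs are
uniform by Proposition~\ref{prop:rounding}.

Let Alice and Bob have inputs $z,z'$, and let $g,g'$ be their outputs
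from $K$. First suppose that $z,z'\in\{+,-\}$. If $g=g'$, the two
vectors coincide. The mean inner product is $-\delta q$ when
$(g,g')=(+1,-1)$, and $-\delta p$ when $(g,g')=(-1,+1)$. Since $g$ and
$g'$ are uniform, each of these two events has probability
$(1-K(z,z'))/4$. Hence
\begin{equation}
\label{eq:gap}
1-K'(z,z')=D\,\bigl(1-K(z,z')\bigr).
\end{equation}

Next suppose that $z\in\{+,-\}$ and $z'=*$. Given $g$ and $g'$, the mean
inner product is $\mu g'$ if $g=+1$, and $-(\mu\delta p+\nu r)g'$ if
$g=-1$. As $\mu(1+\delta p)+\nu r=2A$, in both cases it equals
$Agg'+(\mu-A)g'$. Since $g'$ has mean $0$,
\begin{equation}
\label{eq:contrast}
K'(z,*)=A\,K(z,*).
\end{equation}
When the roles of the parties are reversed, $q$ takes the place of $p$.
So for $z'\in\{+,-\}$,
\begin{equation}
\label{eq:contrast2}
K'(*,z')=\tilde A\,K(*,z'),\qquad\text{where}\quad
\tilde A=\frac{\mu(1+\delta q)+\nu r}{2}\geq0.
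\end{equation}
By (\ref{eq:gap})--(\ref{eq:contrast2}), the transformation takes
$(d,s,\tilde s)$ to $(Dd,\,As,\,\tilde A\tilde s)$.

For Step 2, start with the local box that outputs a shared uniform sign
on inputs $+$ and $*$, and its negation on input $-$. This box has
$d=2$ and $s=\tilde s=1$. After $n$ transformations we have
\[
2d=4D^n,\qquad (s+\tilde s)^2=(A^n+\tilde A^n)^2\geq A^{2n}.
\]
By (\ref{eq:growth}), $A^{2n}>4D^n$ for large $n$. The resulting box is
then complete by Lemma~\ref{lm:synchronous}. A protocol over $H$
implements it exactly, so $H$ is complete.
\end{proof}

\paragraph{Common events.}
Let $P$ be an arbitrary box. A \emph{common event} is a tuple
$e=(x,S,y,T)$, where $S$ is a set of Alice's outputs and $T$ is a set of
Bob's outputs, such that on inputs $(x,y)$ the events $a\in S$ and
$b\in T$ coincide with probability $1$. For common events
$e=(x,S,y,T)$ and $e'=(x',S',y',T')$, write
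\[
\pi(e)=P(a\in S\mid x)=P(b\in T\mid y),\qquad
M(e,e')=P(a\in S,\ b\in T'\mid x,y').
\]
Thus $M(e,e')$ is the probability that both tests succeed when Alice
tests $e$ and Bob tests $e'$. Note that $M(e,e)=\pi(e)$.

\begin{proposition}
\label{prop:extremal}
Every nonlocal extremal box has common events $e_0,e_1$ with
$M(e_0,e_1)\neq M(e_1,e_0)$.
\end{proposition}

\begin{proof}
Consider a family of real functions: one function $\varphi_x$ on Alice's
outputs for each $x$, and one function $\psi_y$ on Bob's outputs for
each $y$. Write $\varphi_x(S)=\sum_{a\in S}\varphi_x(a)$, and similarly
for $\psi_y$. Call the family \emph{balanced} if each function sums to
zero and $\varphi_x(S)=\psi_y(T)$ for every common event $(x,S,y,T)$.

We claim that for an extremal box $P$, every balanced family is zero.
Fix a balanced family and inputs $(x,y)$. Let $G$ be the bipartite graph
that joins Alice's output $a$ to Bob's output $b$ when
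$P(a,b\mid x,y)>0$. If a connected component of $G$, possibly a single
vertex, has sides $S$ and $T$, then $(x,S,y,T)$ is a common event.

Consider the linear map that sends a real matrix supported on the edges
of $G$ to its row and column sums. A pair of functions $(\xi,\zeta)$ is
orthogonal to the image of this map exactly when $\xi(a)+\zeta(b)=0$ on
every edge. The space of such pairs is spanned by the vectors
$(\mathbf 1_S,-\mathbf 1_T)$, one for each component. By balance,
$(\varphi_x,\psi_y)$ is orthogonal to all these vectors, so it lies in
the image. Hence there is a matrix $\Delta(\cdot,\cdot\mid x,y)$
supported on the edges of $G$, with row sums $\varphi_x$ and column sums
$\psi_y$.

Choose such a matrix for every $(x,y)$. For small $\epsilon>0$, the
tables $P\pm\epsilon\Delta$ are nonnegative, since $\Delta$ vanishes
wherever $P$ does. They are normalized, since each $\varphi_x$ sums to
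zero. They are no-signalling, since the row sums of $\Delta$ depend only
on $x$ and its column sums only on $y$. Extremality now forces
$\Delta=0$, which proves the claim.

Next we show that some common event $e^*=(x^*,S^*,y^*,T^*)$ has
$0<\pi(e^*)<1$. Suppose not. As $P$ is not deterministic, some input of
some party has two possible outputs. By symmetry, say that Alice's input
$x_0$ gives distinct outputs $a_1,a_2$ with positive probability. In a
common event $(x_0,S,y,T)$ the set $S$ has probability $0$ or $1$, so it
contains both of $a_1,a_2$ or neither. Take
$\varphi_{x_0}=\mathbf 1_{\{a_1\}}-\mathbf 1_{\{a_2\}}$, and let all
other functions be zero. This is a nonzero balanced family, contrary to
the claim.

Finally, suppose that $M$ is symmetric. Define
\begin{align*}
\varphi_x(a)&=P(a,\ b\in T^*\mid x,y^*)-\pi(e^*)\,P(a\mid x),\\
\psi_y(b)&=P(a\in S^*,\ b\mid x^*,y)-\pi(e^*)\,P(b\mid y).
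\end{align*}
By no-signalling, each of these functions sums to zero. For every common
event $e=(x,S,y,T)$,
\[
\varphi_x(S)=M(e,e^*)-\pi(e^*)\pi(e)
=M(e^*,e)-\pi(e^*)\pi(e)=\psi_y(T).
\]
So the family is balanced. But
$\varphi_{x^*}(S^*)=\pi(e^*)-\pi(e^*)^2\neq0$, which again contradicts
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $e_i=(x_i,S_i,y_i,T_i)$, for $i=0,1$, from
Proposition~\ref{prop:extremal}. Define a sign box with inputs in
$\{0,1\}$ from one copy of $P$. On input $i$, Alice feeds $x_i$ and
outputs $+1$ exactly when $a\in S_i$. On input $j$, Bob feeds $y_j$ and
outputs $+1$ exactly when $b\in T_j$. The correlator is
\[
H(i,j)=4M(e_i,e_j)-2\pi(e_i)-2\pi(e_j)+1.
\]
So $H(0,0)=H(1,1)=1$ and $H(0,1)\neq H(1,0)$. By
Theorem~\ref{thm:asymmetric} this box is complete, and therefore so is
$P$.

For part (a), apply completeness to $f(x,y)=(-1)^{xy}$. The resulting
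box is a mixture of the PR box, with weight $\rho$, and the box with
independent uniform outputs. Here $\rho$ can be made arbitrarily close
to $1$.

For part (b), apply completeness to the given function. Alice sends her
output to Bob, who multiplies it by his own.

For part (c), fix a box $Q$ and $\epsilon>0$. By~\cite{FW}, some finite
number $m$ of PR boxes approximate $Q$ to within $\epsilon/2$. Replace
each of them by the mixture from part (a), with
$\rho\geq1-\epsilon/(2m)$. This changes the output distribution by at
most $\epsilon/2$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We gave an amplifier for synchronous boxes that works as soon as three
correlations violate the Cauchy--Schwarz inequality. With a one-sided
variant, it shows that nontrivial communication complexity forces the
quantum correlators in the synchronous three-setting experiment, and the
quantum order of magnitude in the chained Bell games.

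We then showed that any asymmetry in a synchronous box can be magnified
into such a violation, and that every nonlocal extremal box contains an
asymmetry. So when entanglement is free, the nonlocal vertices of all
bipartite no-signalling polytopes form a single class under simulation,
and each of them makes communication complexity trivial.

Two questions remain open. The first is whether the EPR pairs can be
removed. Proposition~\ref{prop:extremal} does not involve them, so it
would suffice to prove Theorem~\ref{thm:asymmetric} with shared
randomness alone. The second concerns isotropic noisy PR boxes between
Tsirelson's bound and the threshold of~\cite{BBLMTU}. They have no
perfect correlations, and our results do not decide whether they
trivialize communication complexity.

\end{document}
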